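\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newlist{enumlist}{enumerate}{1}
\setlist[enumlist]{label=\arabic*.,ref=\arabic*,leftmargin=4ex,topsep=0.5ex,itemsep=0.3ex}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theoremstyle{definition}\newtheorem{remark}[proposition]{Remark}}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\be}{\beta}
\newcommand{\bebar}{\overline{\beta}}
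\newcommand{\actson}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\LARGE\bf Probability measure preserving Poisson flows\vspace{0.5ex}\\ are almost periodic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that an ergodic probability measure preserving flow is the flow of weights of an infinite tensor product of $2 \times 2$ matrices (an ITPFI$_2$ factor) if and only if it is almost periodic. Berendschot and Vaes showed that almost periodic flows do arise. We prove the converse, for all Poisson flows and all their quotients. It follows that the ITPFI$_2$ factors containing the injective III$_1$ factor with expectation are classified by Connes' $T$-invariant. The main tool is an $L^1$ inequality for compound Poisson convolutions that is uniform in the L\'evy measure. We also solve the problems on Poisson flows raised by Berendschot and Vaes, all in the negative: the flows of weights of ITPFI$_2$ factors are not stable under time reversal, an infinitely divisible ITPFI factor need not have a Poisson flow of weights, and an infinitely divisible injective factor need not be ITPFI.
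\end{abstract}

\section{Introduction}

An \emph{ITPFI factor} is an infinite tensor product of matrix algebras $M_{n_k}(\C)$, taken with respect to a sequence of states (see \cite{AW68}). It is of \emph{bounded type} if $\sup_k n_k < +\infty$, and it is an \emph{ITPFI$_2$ factor} if $n_k = 2$ for all $k$. By \cite{GS85a}, these last two classes coincide. They contain the factors generated by product states on a spin chain and the factors of nonsingular product odometers over a finite alphabet.

Injective factors of type III are classified by their flow of weights (see \cite{Con76,Kri76,CT77,Haa87}). To understand a class of such factors thus means to identify a class of ergodic flows. For ITPFI factors, Connes and Woods did this in \cite{CW85,CW89}: their flows of weights are the \emph{approximately transitive} flows, or equivalently the tail boundaries of time dependent random walks on $\R$. This class contains all rank one flows, and hence many weakly mixing probability measure preserving (pmp) flows.

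The class of ITPFI$_2$ factors is strictly smaller (see \cite[Theorem 2.1]{GSW86}). Berendschot and Vaes described it probabilistically in \cite{BV21}. They call \emph{Poisson flow} the tail boundary of a random walk with compound Poisson steps, and say that it is of \emph{positive type} if the steps can be chosen nonnegative. They prove that the Poisson flows of positive type are the flows of weights of ITPFI$_2$ factors, and that every Poisson flow is the associated flow of a nonsingular Bernoulli action of any infinite amenable group.

This description does not tell whether a given flow is a Poisson flow. The first case to consider is that of classical ergodic theory: \emph{which ergodic pmp flows arise?} Almost periodic flows do. This was proven in \cite{HO86} when the eigenvalues are commensurable and in \cite[Theorem C]{BV21} in general. Our main result says that there are no others.

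\begin{letterthm}\label{thm.A}
For an ergodic pmp flow $\R \actson (Y,m)$, the following are equivalent.
\begin{enumlist}
\item The flow is almost periodic, i.e.\ its eigenfunctions span a dense subspace of $L^2(Y,m)$.
\item It is the flow of weights of an ITPFI$_2$ factor.
\item It is a Poisson flow.
\item It is a quotient of a Poisson flow.
\end{enumlist}
\end{letterthm}

The new implication is $4 \Rightarrow 1$. The Poisson flow in point~4 need not preserve any measure, so that Theorem \ref{thm.A} is a statement about every ITPFI$_2$ factor: its flow of weights has no nontrivial weakly mixing pmp quotient. Also, every ergodic pmp rank one flow that is not almost periodic gives rise to an ITPFI factor that is not of bounded type.

The closest earlier rigidity result that we know is \cite[Theorem 2.1]{GS85b}: if a factor $M$ has an approximately inner flip and $M \cong M \ovt M$, its flow of weights has pure point spectrum. In Theorem \ref{thm.A}, we assume no such isomorphism and obtain it as a consequence.

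Haagerup and Musat proved in \cite{HM09} that the flow of weights of a type III factor $M$ with separable predual has an invariant probability measure if and only if the injective III$_1$ factor $R_\infty$ embeds into $M$ with a normal conditional expectation. By \cite{LSWW24}, these are also the factors that admit an embezzling state. For a countable subgroup $\Lambda \subset \R$, denote by $M_\Lambda$ the injective factor with flow of weights $\R \actson \widehat{\Lambda}$. Its $T$-invariant is $\Lambda$, and $M_\Lambda \cong M_\Lambda \ovt M_\Lambda$.

\begin{lettercor}\label{cor.B}
Let $M$ be a type III ITPFI factor of bounded type. Then $R_\infty$ embeds into $M$ with a normal conditional expectation if and only if $M \cong M_\Lambda$ for a countable subgroup $\Lambda \subset \R$. In particular, Connes' $T$-invariant is a complete invariant for these factors.
\end{lettercor}

Theorem \ref{thm.A} follows from an inequality of independent interest, Proposition \ref{prop.main}. Let $P$ be the convolution on $L^1(Y,m)$ by a compound Poisson distribution. If $1_A$ and $1_{Y \setminus A}$ both lie within $L^1$-distance $\eps \leq 1$ of the cone $P(L^1_+)$, then
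$$\|1_A\|_2^2 - \|P 1_A\|_2^2 \leq 280 \, \eps \log(e/\eps) \; .$$
There is no assumption on the L\'evy measure, and no control on the functions to which $P$ is applied. The idea of the proof comes from the work of Eldan and Lee \cite{EL18} on Talagrand's convolution conjecture in Gaussian space: a smoothed function has a convexity property, so that an adapted perturbation of the underlying process increases its value. That idea was refined in \cite{Leh16} and carried over to jump processes on the discrete cube in \cite{Che25,LGF26}; see also \cite{Sha26}. These papers bound the probability of large values for specific semigroups, and we do not use their results. In our setting, convexity holds in the intensity of the jumps and we can only add jumps. This controls the upward jumps of a martingale. The complement of $A$ takes care of the downward jumps.

We then turn to general nonsingular flows. Three problems are posed in \cite[Remark 3.16]{BV21}. The first is whether all Poisson flows are of positive type. Equivalently, is the time reversal of the flow of weights of an ITPFI$_2$ factor again of that form?

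\begin{letterthm}\label{thm.C}
There exists an ITPFI$_2$ factor whose reversed flow of weights is not the flow of weights of an ITPFI$_2$ factor. Every countably infinite amenable group admits a weakly mixing nonsingular Bernoulli action whose crossed product is an ITPFI factor that is not of bounded type.
\end{letterthm}

A factor $M$ is \emph{infinitely divisible} if for every $L \geq 1$, there is a factor $N$ with $M \cong N^{\ovt L}$. An injective type III factor with a Poisson flow of weights has this property. The second problem is whether the converse holds, at least among ITPFI factors. The third is whether infinite divisibility characterizes the ITPFI$_2$ factors among the injective factors, or among the ITPFI factors.

\begin{letterthm}\label{thm.D}
\begin{enumlist}
\item There exists an infinitely divisible ITPFI factor of type III$_0$ whose flow of weights is not a Poisson flow.
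\item There exists an infinitely divisible injective factor of type III$_0$ that is not ITPFI.
\end{enumlist}
\end{letterthm}

So the following classes of injective type III$_0$ factors form a strictly increasing chain: ITPFI$_2$ factors, factors with a Poisson flow of weights, infinitely divisible ITPFI factors, and infinitely divisible factors. The proofs of Theorems \ref{thm.C} and \ref{thm.D} are independent of Theorem \ref{thm.A}. Like the example in \cite{GSW86}, they use lacunary step sizes.

\section{Preliminaries}

\subsection{Flows and injective factors}

A \emph{flow} is a nonsingular Borel action $\R \actson (Z,\eta)$ on a standard probability space. A flow $\R \actson Y$ is a \emph{quotient} of $\R \actson Z$ if $L^\infty(Y)$ is equivariantly identified with a von Neumann subalgebra of $L^\infty(Z)$. We view $L^1(Z)$ as the space of finite measures that are absolutely continuous w.r.t.\ $\eta$. We write $\|\cdot\|$ for the total variation norm and $L^1_+(Z)$ for the positive cone. For a finite measure $\kappa$ on $\R$ and $\xi \in L^1(Z)$, we put $\kappa * \xi = \int_\R (t \cdot \xi) \, d\kappa(t)$.

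An ergodic flow is either the \emph{translation flow} $\R \actson \R$, or periodic (this includes the trivial flow), or properly ergodic. The flow of weights gives a bijection between the isomorphism classes of injective III$_0$ factors and those of properly ergodic flows \cite{Con76,Kri76,CT77}. Tensor products correspond to joint flows. Here, the \emph{joint flow} of $Z_1,\ldots,Z_L$ is the action of $\R$, in the first variable, on the algebra of functions in $L^\infty(Z_1 \times \cdots \times Z_L)$ that are invariant under all $(t_1,\ldots,t_L)$ with $t_1 + \cdots + t_L = 0$ (see \cite{HOO75}).

A flow is \emph{approximately transitive} if for all probability measures $\xi_1,\ldots,\xi_r \in L^1(Z)$ and $\eps > 0$, there are probability measures $\zeta \in L^1(Z)$ and $\lambda_i \in L^1(\R)$ with $\|\xi_i - \lambda_i * \zeta\| < \eps$ for all $i$. By \cite{CW85}, an injective III$_0$ factor is ITPFI if and only if its flow of weights is approximately transitive.

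\subsection{Tail boundary flows}

We recall the construction of \cite{CW89}. Let $(\mu_n)_{n \geq 1}$ be probability measures on $\R$ and put $(\Om,\mathbb{P}) = \prod_{n \geq 1} (\R,\mu_n)$. Equip $\R \times \Om$ with the product of the Lebesgue measure and $\mathbb{P}$. Let $A_n \subset L^\infty(\R \times \Om)$ be the algebra of functions of the form
\begin{equation}\label{eq.An}
F(t,\om) = F_n(t + \om_1 + \cdots + \om_n, \om_{n+1}, \om_{n+2}, \ldots) \; .
\end{equation}
The \emph{tail boundary flow} is the action of $\R$ on $L^\infty(Z) = \bigcap_n A_n$ by translation of $t$. It is ergodic and approximately transitive.

For $k > n \geq 0$, write $\mu_{n,k} = \mu_{n+1} * \cdots * \mu_k$. Define the unital positive map $\Phi_n^* : L^\infty(Z) \to L^\infty(\R)$ by integrating the function $F_n$ of \eqref{eq.An} over $\om_{n+1},\om_{n+2},\ldots$. Denote by $\Phi_n : L^1(\R) \to L^1(Z)$ its preadjoint. We use four standard properties.
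\begin{enumerate}[label=(T\arabic*),leftmargin=7ex,itemsep=0.3ex]
\item\label{T1} We have $\Phi_n(\kappa * \lambda) = \kappa * \Phi_n(\lambda)$ and $\Phi_n(\lambda) = \mu_{n,k} * \Phi_k(\lambda)$.
\item\label{T2} The cones $\Phi_n(L^1_+(\R))$ increase with $n$ and their union is dense in $L^1_+(Z)$.
\item\label{T3} We have $\|\Phi_0(\lambda)\| = \lim_k \|\mu_{0,k} * \lambda\|$ for all $\lambda \in L^1(\R)$.
\item\label{T4} For real $F \in L^\infty(Z)$ and $\lambda \in L^1_+(\R)$, we have $\int F^2 \, d\Phi_n(\lambda) = \lim_k \int (\Phi_k^* F)^2 \, d(\mu_{n,k} * \lambda)$.
\end{enumerate}
Property \ref{T1} holds by definition. For \ref{T2}, extend an element of $L^1_+(Z)$ to a density on $\R \times \Om$ and approximate it by densities that depend on finitely many coordinates. Property \ref{T3} is a special case of the following consequence of weak$^*$ compactness: for a normal functional $\xi$ and decreasing von Neumann subalgebras $A_k$,
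\begin{equation}\label{eq.decreasing}
\lim_k \|\xi|_{A_k}\| = \|\xi|_{\bigcap_k A_k}\| \; .
\end{equation}
Finally, $(\Phi_k^* F)(t + \om_{n+1} + \cdots + \om_k)$ is the conditional expectation of $F_n$ given $t,\om_{n+1},\ldots,\om_k$, so that \ref{T4} follows from martingale convergence.

The tail boundary flow does not change if we omit finitely many $\mu_n$, or replace finite blocks of consecutive $\mu_n$ by their convolution. The joint flow of the tail boundaries of $(\mu_n)_n$ and $(\mu'_n)_n$ is the tail boundary of $(\mu_n * \mu'_n)_n$. In Sections \ref{sec.reverse} and \ref{sec.divisible}, we also need the following results.

\begin{proposition}[{\cite[Lemma 3.1 and Proposition 3.3]{BV21}, \cite[Proposition 2.1]{BV22}}]\label{prop.known}
Let $\R \actson Z$ be the tail boundary flow of $(\mu_n)_n$.
\begin{enumlist}
\item If $\sum_n \|\mu_n - \mu'_n\| < +\infty$, then $Z$ is also the tail boundary flow of $(\mu'_n)_n$.
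\item $Z$ is the translation flow if and only if $\sum_n \int \min\{1,(t-t_n)^2\} \, d\mu_n(t) < +\infty$ for some $t_n \in \R$.
\item If $0 \leq \be_n \leq \mu_n$ are measures whose supports have uniformly bounded diameter and if $\sum_n \|\be_n\| \Var(\be_n / \|\be_n\|) = +\infty$, then $Z$ is periodic.
\end{enumlist}
\end{proposition}

\subsection{Poisson flows}

The compound Poisson distribution of a finite positive measure $\nu$ on $\R$ is
$$\cE(\nu) = e^{-\|\nu\|} \sum_{k=0}^\infty \frac{1}{k!} \, \nu^{*k} \; .$$
It is the law of the sum of the points of a Poisson process with intensity $\nu$. Note that $\cE(\nu+\nu') = \cE(\nu) * \cE(\nu')$. A \emph{Poisson flow} is the tail boundary flow of a sequence $(\cE(\nu_n))_n$. It is of \emph{positive type} if the $\nu_n$ can be chosen on $[0,+\infty)$. By \cite[Theorem 3.9]{BV21}, the Poisson flows of positive type are exactly the flows of weights of ITPFI$_2$ factors. By \cite[Theorem 3.8]{BV21}, they include all ergodic almost periodic flows.

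\section{Poisson flows with an invariant measure: proof of Theorem \ref{thm.A}}

In this section, $\R \actson (Y,m)$ is a pmp flow and we write $y + t$ instead of $t \cdot y$. We identify measures in $L^1(Y)$ with their densities w.r.t.\ $m$. For a finite positive measure $\nu$ on $\R$ and a Borel function $F$ on $Y$ that is positive or bounded, put
$$(P_\nu F)(y) = \int_\R F(y+t) \, d\cE(\nu)(t) \; .$$
Then $P_\nu P_{\nu'} = P_{\nu + \nu'}$. The operator $P_\nu$ is a normal contraction on $L^2(Y,m)$. Its adjoint is $P_{\check{\nu}}$, where $\check{\nu}$ is the reflection of $\nu$.

\subsection{An inequality for compound Poisson convolutions}

\begin{proposition}\label{prop.main}
Let $\nu$ be a finite positive measure on $\R$, let $A \subset Y$ be a Borel set and $0 < \eps \leq 1$. Assume that there are $g,g' \in L^1_+(Y,m)$ with
$$\|P_\nu g - 1_A\|_1 \leq \eps \quad\text{and}\quad \|P_\nu g' - 1_{Y \setminus A}\|_1 \leq \eps \; .$$
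Then $\|1_A\|_2^2 - \|P_\nu 1_A\|_2^2 \leq 280 \, \eps \log(e/\eps)$.
\end{proposition}

We need two lemmas. The first gives a lower bound for the effect of extra jumps on a function of the form $P_\nu g$. It plays the role that semi-log-convexity has in \cite{EL18}.

\begin{lemma}\label{lem.convex}
Let $g : Y \to [0,+\infty)$ and $a : \R \to [0,1]$ be Borel functions and put $\vphi = P_\nu g$. For all $\theta > 0$ and all $y \in Y$ with $\vphi(y) < +\infty$,
$$\int_\R \bigl( \log(1+a(t)) \, \vphi(y+t) - a(t) \, \vphi(y) \bigr) \, d\nu(t) \leq \theta \, (P_{a\nu} \vphi)(y) - (1+\log \theta) \, \vphi(y) \; .$$
\end{lemma}
\begin{proof}
Let $\Pi$ be a Poisson process on $\R$ with intensity $\nu$ and let $\Sigma$ be the sum of its points. Put
$$R = \exp\Bigl(-\int a \, d\nu\Bigr) \prod_{t \in \Pi} (1+a(t)) \; .$$
The series defining $\cE((1+a)\nu)$ shows that
$$\E\bigl(g(y+\Sigma) \, R\bigr) = (P_{(1+a)\nu} \, g)(y) = (P_{a\nu} \vphi)(y) \; .$$
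By the Mecke formula (see \cite[Theorem 4.1]{LP17}), $\E(g(y+\Sigma) \log R)$ equals the left hand side of the inequality in the lemma. It now suffices to multiply the inequality $\log R \leq \theta R - 1 - \log \theta$ by $g(y+\Sigma)$ and to take expectations.
\end{proof}

Let $Y_0$ be a random point with law $m$. Let $N$ be an independent Poisson process on $[0,1] \times \R$ with intensity $ds \, d\nu(t)$. Almost surely, $N$ consists of finitely many points $(s,t)$ with distinct times $s$. Put
$$Y_s = Y_0 + \sum_{(r,t) \in N, \; r \leq s} t \; .$$
Every $Y_s$ has law $m$. We call a random function $\be(s,t)$ \emph{predictable} if it is a Borel function of $s$, $t$, $Y_0$ and the restriction of $N$ to $[0,s) \times \R$. We write $\sum_N \be$ for its sum over the points of $N$, and $\iint \be$ for its integral w.r.t.\ $ds \, d\nu(t)$.

Adding a point $(s,t)$ to $N$ does not change $\be(s,t)$ and replaces $Y_1$ by $Y_1 + t$. So the Mecke formula gives, for predictable $\be \geq 0$ and Borel $F \geq 0$,
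\begin{equation}\label{eq.mecke}
\E\Bigl( F(Y_1) \sum_N \be \Bigr) = \E \int_0^1 \!\! \int_\R \be(s,t) \, F(Y_1+t) \, d\nu(t) \, ds \; .
\end{equation}
We also use the usual isometry for compensated sums: if $\be$ is bounded and predictable,
\begin{equation}\label{eq.isometry}
\E\Bigl( \sum_N \be - \iint \be \Bigr)^2 = \E \iint \be^2 = \E \sum_N \be^2 \; .
\end{equation}

The second lemma describes what happens to the law of $Y_1$ when we add extra jumps at a predictable rate.

\begin{lemma}\label{lem.thinning}
Let $\be$ be predictable with values in $[0,1]$. Put
$$\bebar(t) = \int_0^1 \be(s,t) \, ds \quad\text{and}\quad K = \exp\Bigl(\iint \be\Bigr) \prod_{(s,t) \in N} (1-\be(s,t)) \; .$$
Then $\E\bigl( K \cdot (P_{\bebar \nu} F)(Y_1) \bigr) = \int_Y F \, dm$ for every Borel function $F \geq 0$.
\end{lemma}
\begin{proof}
Given $Y_0$ and $N$, we have
$$\exp\Bigl(\iint \be\Bigr) \, (P_{\bebar \nu} F)(Y_1) = \sum_{l=0}^\infty \frac{1}{l!} \int F(Y_1 + c_1 + \cdots + c_l) \prod_{j=1}^l \be(r_j,c_j) \, dr_j \, d\nu(c_j) \; .$$
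Multiply by $\prod_N (1-\be)$ and write the expectation over $N$ as a series as well. Then merge the points of $N$ and the points $(r_j,c_j)$ into one list $(s_1,t_1),\ldots,(s_n,t_n)$, ordered by time. Let $I \subset \{1,\ldots,n\}$ record which of these points come from $N$. The expectation in the lemma becomes
\begin{equation}\label{eq.expansion}
e^{-\|\nu\|} \sum_{n=0}^\infty \int_Y dm(y) \int_{s_1 < \cdots < s_n} F(y + t_1 + \cdots + t_n) \Bigl( \sum_I \prod_{i \in I} (1-\be_i^I) \prod_{i \notin I} \be_i^I \Bigr) \prod_{i=1}^n ds_i \, d\nu(t_i) \; .
\end{equation}
Here $\be_i^I$ is the value of $\be(s_i,t_i)$ when $Y_0 = y$ and $N = \{(s_j,t_j) \mid j \in I\}$. By predictability, $\be_i^I$ only depends on $I$ through $I \cap \{1,\ldots,i-1\}$. Summing first over the two possibilities $n \in I$ and $n \notin I$, then over those for $n-1$, and so on, we find that the sum over $I$ equals $1$. So \eqref{eq.expansion} equals $\E F(Y_1) = \int_Y F \, dm$.
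\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.main}]
Write $\ell = \log(e/\eps) \geq 1$. For $s \in [0,1]$, put $p_s = P_{(1-s)\nu} 1_A$ and define the predictable function
$$D(s,t) = p_s(Y_{s-} + t) - p_s(Y_{s-}) \in [-1,1] \; .$$
For every $y \in Y$, we have $\partial_s p_s(y) = - \int (p_s(y+t) - p_s(y)) \, d\nu(t)$. Following $p_s(Y_s)$ from $s=0$ to $s=1$ thus gives
\begin{equation}\label{eq.martingale}
1_A(Y_1) - (P_\nu 1_A)(Y_0) = \sum_N D - \iint D \; .
\end{equation}
The second moment of the left hand side is $\|1_A\|_2^2 - \|P_\nu 1_A\|_2^2$. We use $g$ to bound the contribution of the positive part $D_+$ of $D$, and $g'$ to bound the contribution of its negative part.

{\bf Step 1: the perturbation.} Let $W_s$ be the compensated sum $\sum_N \frac{1}{2} D_+ - \iint \frac{1}{2} D_+$, restricted to times in $[0,s]$. Let $V_s$ be the sum $\sum_N \frac{1}{4} D_+^2$, restricted to the same times. Put
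$$\tau = \inf \{ s \in [0,1] \mid W_s^2 + V_s \geq 1 \} \quad\text{and}\quad \be(s,t) = \tfrac{1}{2} \, D_+(s,t) \, 1_{\{s \leq \tau\}} \; ,$$
with $\inf \emptyset = +\infty$. Then $\be$ is predictable and takes values in $[0,1/2]$. Write
$$W = \sum_N \be - \iint \be \quad\text{and}\quad V = \sum_N \be^2 \; .$$
These are the values of $W_s$ and $V_s$ at $s = \min\{\tau,1\}$. Since the last jump is at most $1/2$,
\begin{equation}\label{eq.bounded}
|W| \leq 3/2 \quad\text{and}\quad 0 \leq V \leq 5/4 \; .
\end{equation}
Also, $W^2 + V \geq 1$ if $\tau \leq 1$. So by \eqref{eq.isometry},
\begin{equation}\label{eq.stopping}
\E W^2 = \E V \quad\text{and}\quad \operatorname{Prob}(\tau \leq 1) \leq 2 \, \E V \; .
\end{equation}

The conditional expectation of $1_A(Y_1+t) - 1_A(Y_1)$, given $Y_0$ and the points of $N$ before time $s$, equals $D(s,t)$. Since $\be D = 2 \be^2$, it follows from \eqref{eq.mecke} that
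$$\E(1_A(Y_1) \, W) = \E \iint \be D = 2 \, \E V \; .$$
Therefore,
\begin{equation}\label{eq.lower}
\E\bigl(1_A(Y_1) \, (W - V/2)\bigr) \geq \tfrac{3}{2} \, \E V \; .
\end{equation}

{\bf Step 2: the bound on $\E V$.} Put $\vphi = P_\nu g$ and $h = |\vphi - 1_A|$, so that $\E \, h(Y_1) \leq \eps$. Define $\bebar$ and $K$ as in Lemma \ref{lem.thinning}. Since $\log(1-x) \geq -x-x^2$ for $0 \leq x \leq 1/2$, we get from \eqref{eq.bounded} that
$$K \geq \exp(-W-V) \geq \exp(-11/4) \geq 1/16 \; .$$
By Lemma \ref{lem.thinning}, the random variable $\rho = (P_{\bebar \nu} h)(Y_1)$ satisfies $\E \rho \leq 16 \, \eps$. Because $\vphi \leq 1 + h$, we have
\begin{equation}\label{eq.flat}
(P_{\bebar \nu} \vphi)(Y_1) \leq 1 + \rho \; .
\end{equation}

We use consecutively the inequality $x - x^2/2 \leq \log(1+x)$ for $x \geq 0$, formula \eqref{eq.mecke}, and the concavity of the logarithm. This gives
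\begin{align*}
\E\bigl(\vphi(Y_1) \, (W - V/2)\bigr) &\leq \E\Bigl( \vphi(Y_1) \Bigl( \sum_N \log(1+\be) - \iint \be \Bigr) \Bigr) \\
&= \E \int_0^1 \!\! \int_\R \bigl( \log(1+\be(s,t)) \, \vphi(Y_1+t) - \be(s,t) \, \vphi(Y_1) \bigr) \, d\nu(t) \, ds \\
&\leq \E \int_\R \bigl( \log(1+\bebar(t)) \, \vphi(Y_1+t) - \bebar(t) \, \vphi(Y_1) \bigr) \, d\nu(t) \; .
\end{align*}
All terms are integrable, because $\nu$ is finite, $\be$ is bounded and $\vphi \in L^1(Y,m)$.

We bound the last integral over $\R$ pointwise, using \eqref{eq.flat} and Lemma \ref{lem.convex} with $a = \bebar$ and $y = Y_1$. When $Y_1 \in A$, we take $\theta = 1$ and get the bound
$$1 + \rho - \vphi(Y_1) \leq \rho + h(Y_1) \; .$$
When $Y_1 \notin A$, we have $\vphi(Y_1) = h(Y_1)$. We take $\theta = \eps$ and get the bound
$$\eps (1+\rho) + \log(1/\eps) \, h(Y_1) \; .$$
In both cases, the integral is at most $\eps + \rho + \ell \, h(Y_1)$. So,
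$$\E\bigl(\vphi(Y_1) \, (W-V/2)\bigr) \leq 18 \, \ell \eps \; .$$
By \eqref{eq.bounded}, we have $|W - V/2| \leq 3$. Replacing $\vphi$ by $1_A$ thus changes the left hand side by at most $3\eps$. In combination with \eqref{eq.lower}, we get that $\E V \leq 14 \, \ell \eps$.

{\bf Step 3: the complement.} Replacing $A$ by $Y \setminus A$ replaces $D$ by $-D$. Steps 1 and 2, applied to $Y \setminus A$ and $g'$, provide $\tau'$, $W'$ and $V'$ satisfying \eqref{eq.stopping} and $\E V' \leq 14 \, \ell \eps$. If $\tau = \tau' = +\infty$, the expression in \eqref{eq.martingale} equals $2(W - W')$. Its absolute value is always at most $1$. We conclude that
\begin{align*}
\|1_A\|_2^2 - \|P_\nu 1_A\|_2^2 &\leq 8 \, \E W^2 + 8 \, \E (W')^2 + \operatorname{Prob}(\tau \leq 1) + \operatorname{Prob}(\tau' \leq 1) \\
&\leq 10 \, (\E V + \E V') \leq 280 \, \ell \eps \; . \qedhere
\end{align*}
\end{proof}

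\subsection{Almost periodicity}

\begin{proof}[Proof of Theorem \ref{thm.A}]
The implications $1 \Rightarrow 2 \Rightarrow 3$ are \cite[Theorems 3.8 and 3.9]{BV21}, and $3 \Rightarrow 4$ is trivial. Assume that $\R \actson (Y,m)$ is a quotient of the tail boundary flow $\R \actson Z$ of the measures $\mu_n = \cE(\nu_n)$. Let $\Psi_n : L^1(\R) \to L^1(Y)$ be the composition of $\Phi_n$ with the restriction map $L^1(Z) \to L^1(Y)$. The restriction map is equivariant and sends $L^1_+(Z)$ onto $L^1_+(Y)$. So \ref{T1}, \ref{T2} and \ref{T4} hold for the maps $\Psi_n$.

Write $\nu_{n,k} = \nu_{n+1} + \cdots + \nu_k$, so that $\mu_{n,k} = \cE(\nu_{n,k})$. For $F \in L^2(Y,m)$, put $F^a(y) = F(y+a)$ and
$$\Delta_n(F) = \sup_{k > n} \bigl( \|F\|_2^2 - \|P_{\nu_{n,k}} F\|_2^2 \bigr) \; .$$
Note that $\Delta_n(F^a) = \Delta_n(F)$ for all $a \in \R$.

{\bf Claim 1.} For every $F \in L^2(Y,m)$, we have $\lim_n \Delta_n(F) = 0$.

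Each $\Delta_n^{1/2}$ is a seminorm bounded by $\|\cdot\|_2$. We may thus assume that $F = 1_A$. Fix $0 < \eps \leq 1$. By \ref{T2}, for all large $n$, there are $\lambda,\lambda' \in L^1_+(\R)$ with
$$\|\Psi_n(\lambda) - 1_A\|_1 \leq \eps \quad\text{and}\quad \|\Psi_n(\lambda') - 1_{Y \setminus A}\|_1 \leq \eps \; .$$
Take any $k > n$ and write $\nu = \nu_{n,k}$. By \ref{T1}, we have $\Psi_n(\lambda) = \mu_{n,k} * \Psi_k(\lambda) = P_{\check{\nu}}(\Psi_k(\lambda))$, and similarly for $\lambda'$. We apply Proposition \ref{prop.main} to $\check{\nu}$. Since $\|P_{\check{\nu}} 1_A\|_2 = \|P_\nu 1_A\|_2$ and since the bound does not depend on $k$, we get that $\Delta_n(1_A) \leq 280 \, \eps \log(e/\eps)$. This proves claim~1.

{\bf Claim 2.} For every Borel function $F : Y \to [-1,1]$, every $n$ and every probability measure $\lambda \in L^1(\R)$,
\begin{equation}\label{eq.claim2}
\|F\|_2^2 \leq \int_\R (\Psi_n^* F)^2 \, d\lambda + 4 \, \Delta_n(F) + 9 \, \|\Psi_n(\lambda) - m\| \; .
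\end{equation}

Write $H_k = \Psi_k^* F$ and $\delta = \|\Psi_n(\lambda) - m\|$. Fix $k > n$. Let $X, X', X''$ and $w$ be independent random variables, where $X,X',X''$ have law $\mu_{n,k}$ and $w$ has law $\Psi_k(\lambda)$. By \ref{T1}, we have $H_n(t) = \E \, H_k(t+X)$ for a.e.\ $t$. Therefore,
\begin{align}
\int H_k^2 \, d(\mu_{n,k} * \lambda) - \int H_n^2 \, d\lambda &= \frac{1}{2} \, \E \int \bigl(H_k(t+X) - H_k(t+X')\bigr)^2 \, d\lambda(t) \notag\\
&\leq \frac{1}{2} \, \E \bigl( F(w+X) - F(w+X') \bigr)^2 \; . \label{eq.variance}
\end{align}
The last line is the Schwarz inequality for the unital positive map $\Psi_k^*$, applied to the functions $F^a - F^{a'}$.

We compare both $F(w+X)$ and $F(w+X')$ with $F(w+X+X'-X'')$. By symmetry in $X$ and $X'$, the two differences have the same law. Moreover, $y = w + X$ has law $\Psi_n(\lambda)$ and is independent of $(X',X'')$. So \eqref{eq.variance} is at most
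\begin{align*}
2 \, \E \bigl(F(y) - F(y + X' - X'')\bigr)^2 &\leq 2 \, \E \|F^{X''} - F^{X'}\|_2^2 + 8 \delta \\
&= 4 \bigl(\|F\|_2^2 - \|P_{\nu_{n,k}} F\|_2^2\bigr) + 8 \delta \leq 4 \, \Delta_n(F) + 8 \delta \; .
\end{align*}
Let $k \to +\infty$. By \ref{T4}, the integral $\int H_k^2 \, d(\mu_{n,k} * \lambda)$ converges to $\int F^2 \, d\Psi_n(\lambda)$, which is at least $\|F\|_2^2 - \delta$. This proves claim~2.

Now assume that $\R \actson (Y,m)$ is not almost periodic. The closed span of the eigenfunctions is the $L^2$-space of an invariant sub-$\sigma$-algebra. We thus find a nonzero function $G : Y \to [-1,1]$ that is orthogonal to all eigenfunctions. The spectral measure of $G$ has no atoms. By Wiener's lemma, there is a sequence $a_j \in \R$ such that $G^{a_j} \to 0$ weakly in $L^2(Y,m)$, and hence weak$^*$ in $L^\infty(Y)$.

Take $c > 0$ so small that $F = c^{-1} \int_0^c G^s \, ds$ is nonzero. Denote by $u_t$ the uniform probability measure on $[t,t+c]$. Then $\Psi_n^*(F^{a_j})$ is the function
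$$t \mapsto \int_Y G^{a_j} \, d\Psi_n(u_t) \; .$$
For fixed $n$, these functions are uniformly bounded and tend to zero pointwise as $j \to +\infty$. Applying \eqref{eq.claim2} to $F^{a_j}$ and letting $j \to +\infty$, we find that
$$\|F\|_2^2 \leq 4 \, \Delta_n(F) + 9 \, \|\Psi_n(\lambda) - m\|$$
for all $n$ and all probability measures $\lambda \in L^1(\R)$. By claim~1 and \ref{T2}, the right hand side can be made arbitrarily small. So $F = 0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.B}]
By \cite{HM09}, $R_\infty$ embeds into $M$ with a normal conditional expectation if and only if the flow of weights of $M$ has an invariant normal state. By ergodicity, such a state is faithful. By \cite{GS85a}, $M$ is an ITPFI$_2$ factor. So by Theorem \ref{thm.A}, the state exists if and only if the flow of weights is almost periodic. By the Halmos--von Neumann theorem and the classification of injective factors, this means that $M \cong M_\Lambda$, where $\Lambda = T(M)$ is the countable group of eigenvalues.
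\end{proof}

\section{Time reversal: proof of Theorem \ref{thm.C}}\label{sec.reverse}

A Poisson process with large intensity hardly changes when one point is added. This gives the following invariant of Poisson flows, which is sensitive to the direction of time.

\begin{proposition}\label{prop.invariant}
Let $\R \actson Z$ be a Poisson flow that is not the translation flow. There exist probability measures $\kappa_j$ on $\R \setminus (-1,1)$ such that $\|\kappa_j * \xi - \xi\| \to 0$ for all $\xi \in L^1(Z)$. If the flow is of positive type, the $\kappa_j$ can be chosen on $[1,+\infty)$.
\end{proposition}
\begin{proof}
Realize $Z$ as the tail boundary flow of $\mu_n = \cE(\nu_n)$, with $\nu_n$ on $[0,+\infty)$ in the positive case. Splitting the steps, we may assume that $\|\nu_n\| \leq 1$. Write $J = \R \setminus (-1,1)$.

First assume that $\sum_n \nu_n(J) < +\infty$. By point~1 of Proposition \ref{prop.known}, we may assume that $\nu_n(J) = 0$ for all $n$. Since $\Var \mu_n = \int t^2 \, d\nu_n(t)$ and $Z$ is not the translation flow, point~2 implies that $\sum_n \int t^2 \, d\nu_n(t) = +\infty$. The measures $\be_n = e^{-1}(\delta_0 + \nu_n) \leq \mu_n$ are supported on $[-1,1]$ and satisfy
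$$\|\be_n\| \Var(\be_n / \|\be_n\|) = \frac{1}{2\|\be_n\|} \iint (s-t)^2 \, d\be_n(s) \, d\be_n(t) \geq e^{-2} \int t^2 \, d\nu_n(t) \; .$$
By point~3, the flow is periodic. We take $\kappa_j = \delta_p$, where $p \geq 1$ is a period.

Next assume that $\sum_n \nu_n(J) = +\infty$. Given $j \geq 1$, choose $k > j$ such that the restriction of $\nu_{j+1} + \cdots + \nu_k$ to $J$ has total mass $c \geq j$. Write this restriction as $c \, \kappa_j$. If $X$ is a Poisson variable with mean $c$, then
$$\|\kappa_j * \cE(c \kappa_j) - \cE(c \kappa_j)\| \leq \sum_{i=0}^\infty e^{-c} \, \frac{c^i}{i!} \, \Bigl| \frac{i}{c} - 1 \Bigr| = \E \, |X/c - 1| \leq j^{-1/2} \; .$$
Now $\cE(c\kappa_j)$ is a convolution factor of $\mu_{j,k}$. So by \ref{T1}, every $\xi \in \Phi_j(L^1_+(\R))$ is of the form $\cE(c \kappa_j) * \zeta$ with $\zeta \in L^1_+(Z)$, and thus satisfies $\|\kappa_j * \xi - \xi\| \leq j^{-1/2} \|\xi\|$. The conclusion follows from \ref{T2}.
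\end{proof}

All our examples use the following elementary lemma. Let $I$ be a countably infinite set and let $(M_i)_{i \in I}$ be positive integers. We call $n \in \Z^I$ \emph{admissible} if it has finite support and $0 \leq n_i \leq M_i$ for all $i$.

\begin{lemma}\label{lem.lacunary}
There exist distinct positive even integers $(b_i)_{i \in I}$ such that the intervals $J(n) = [0,1) + \sum_i n_i b_i$, with $n$ admissible, are disjoint and have the following property. If $x \in J(n)$ and $x + t \in J(n')$, then $d = n' - n$ only depends on $t$ and satisfies $|t - \sum_i d_i b_i| < 1$.
\end{lemma}
\begin{proof}
Identify $I$ with $\N$ and choose even integers $b_i > 2 \sum_{j < i} M_j b_j$. The map $d \mapsto \sum_i d_i b_i$ is then injective on the finitely supported $d$ with $|d_i| \leq M_i$. It takes even values, and at most one even integer is at distance less than $1$ from $t$.
\end{proof}

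From now on, $u$ denotes the uniform probability measure on $[0,1)$. Note that if all $\mu_k$ are supported on $2\Z$ and have no atom of mass larger than $1/2$, their tail boundary flow is not the translation flow, by point~2 of Proposition \ref{prop.known}.

\begin{proof}[Proof of Theorem \ref{thm.C}]
Apply Lemma \ref{lem.lacunary} with $M_k = 2^{k+4}$, $k \geq 1$. Let $\R \actson Z$ be the tail boundary flow of $\mu_k = \cE(\delta_{b_k})$. It is the flow of weights of an ITPFI$_2$ factor and it is not the translation flow. Put $\xi = \Phi_0(u)$. We claim that
\begin{equation}\label{eq.no-backward}
\|\kappa * \xi - \xi\| \geq 1/5 \quad\text{for every probability measure $\kappa$ on $(-\infty,-1]$.}
\end{equation}

Fix $r \geq 1$. The measure $p = \mu_{0,r} * u$ is the law of $x = U + \sum_k X_k b_k$, where $U$ has law $u$, the $X_1,\ldots,X_r$ are Poisson variables with mean $1$, all these variables are independent, and $X_k = 0$ for $k > r$. By Markov's inequality, $X = (X_k)_k$ is admissible with probability at least $15/16$. So the union $B$ of all the intervals $J(n)$ satisfies $p(B) \geq 15/16$.

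Fix $t \leq -1$. If $X$ is admissible and $x + t \in J(n')$, the vector $d = n' - X$ only depends on $t$ and $\sum_k d_k b_k < 0$. There is thus an index $k$, depending only on $t$, with $d_k < 0$. This forces $X_k \geq 1$. It follows that
$$(\delta_t * p)(B) \leq \tfrac{1}{16} + 1 - e^{-1} \; .$$
Integrating w.r.t.\ $\kappa$, we get that $\|\kappa * p - p\| \geq e^{-1} - 1/8 > 1/5$. Since $r$ is arbitrary, \eqref{eq.no-backward} follows from \ref{T3}.

The reversed flow is the tail boundary flow of the measures $\cE(\delta_{-b_k})$. So it is a Poisson flow, and it is not the translation flow. By \eqref{eq.no-backward} and Proposition \ref{prop.invariant}, it is not of positive type. This proves the first statement.

By \eqref{eq.no-backward}, the reversed flow is not periodic either, so that it is properly ergodic. By \cite[Theorem B]{BV21}, every Poisson flow is the associated flow of a weakly mixing nonsingular Bernoulli action of any given countably infinite amenable group. For our flow, this action is of type III$_0$. So it is nonatomic and hence essentially free (see \cite[Section 2.2]{BV21}). Its crossed product is an injective factor whose flow of weights is approximately transitive, but not a Poisson flow of positive type. It is thus an ITPFI factor that is not of bounded type.
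\end{proof}

\section{Infinitely divisible factors: proof of Theorem \ref{thm.D}}\label{sec.divisible}

A flow is called infinitely divisible if for every $L \geq 1$, it is the joint flow of $L$ copies of some ergodic flow. A joint flow of copies of a transitive flow is transitive. So the roots of a properly ergodic flow are properly ergodic. It thus suffices to construct two properly ergodic, infinitely divisible flows: one that is approximately transitive but not Poisson, and one that is not approximately transitive.

\subsection{An infinitely divisible tail boundary that is not a Poisson flow}

\begin{proof}[Proof of point 1 of Theorem \ref{thm.D}]
Apply Lemma \ref{lem.lacunary} to $I = \{(k,i) \mid k \geq 1, \; 1 \leq i \leq 2 \cdot k!\}$ and $M_{k,i} = k!$. Let $\sigma_k$ be the uniform probability measure on $\{b_{k,i} \mid 1 \leq i \leq 2 \cdot k!\}$. Let $\R \actson Z$ be the tail boundary flow of $\mu_k = \sigma_k^{* k!}$. It is not the translation flow. For every $L \geq 1$, it is the joint flow of $L$ copies of the tail boundary flow of $(\sigma_k^{*(k!/L)})_{k \geq L}$. So it is infinitely divisible.

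Fix $r \geq 1$. The measure $p = \mu_{0,r} * u$ is the law of $x = U + \sum_{k,i} X_{k,i} b_{k,i}$, where for $k \leq r$, the variable $X_{k,i}$ counts how often $b_{k,i}$ occurs among $k!$ independent samples from $\sigma_k$, and $X_{k,i} = 0$ for $k > r$. The vector $X$ is always admissible and the sum of its entries is $1! + \cdots + r!$. Let $B$ be the union of the intervals $J(n)$, where $n$ runs over the possible values of $X$. Then $p(B) = 1$.

Fix $|t| \geq 1$. If $x + t \in J(n') \subset B$, the vector $d = n' - X$ only depends on $t$, is nonzero and has sum zero. There is thus an index $(k,i)$, depending only on $t$, with $d_{k,i} < 0$. This forces $X_{k,i} \geq 1$, which has probability at most $k!/(2 \cdot k!) = 1/2$. So $(\delta_t * p)(B) \leq 1/2$. By \ref{T3},
$$\|\kappa * \Phi_0(u) - \Phi_0(u)\| \geq 1/2 \quad\text{for every probability measure $\kappa$ on $\R \setminus (-1,1)$.}$$
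In particular, the flow is not periodic. By Proposition \ref{prop.invariant}, it is not a Poisson flow.
\end{proof}

\subsection{An infinitely divisible flow that is not approximately transitive}

We replace the independent steps by the steps of a Markov chain, indexed by a tree. The branching of the tree gives infinite divisibility, while the dependence between consecutive levels destroys approximate transitivity.

\begin{proof}[Proof of point 2 of Theorem \ref{thm.D}]
Put $\eps = 1/10$. Let $T = \bigsqcup_{k \geq 1} T_k$ be the rooted tree in which $T_1 = \{o\}$ and every vertex of $T_k$ has $k+1$ ordered children in $T_{k+1}$. So $|T_k| = k!$. Put $Q_1 = \{0,1\}$ and choose finite sets $Q_k$ such that
$$\sum_{k \geq 2} \frac{2 \, (k!)^2}{|Q_k|} \leq \eps \; .$$
Equip $\Om = \prod_{k} Q_k^{T_k}$ with the product $\mathbb{P}$ of the uniform probability measures. We call $\om_v$ the \emph{label} of $v$. The \emph{pattern} at $v \in T_k$ consists of the labels of $v$ and its children:
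$$e_v(\om) = \bigl(\om_v, (\om_w)_{w \text{ child of } v}\bigr) \in E_k := Q_k \times Q_{k+1}^{k+1} \; .$$
Apply Lemma \ref{lem.lacunary} to $I = \bigsqcup_k E_k$, with $M_e = k!$ for $e \in E_k$. Put
$$S_r(\om) = \sum_{k < r} \, \sum_{v \in T_k} b_{e_v(\om)} \; .$$
Let $A_r \subset L^\infty(\R \times \Om)$ be the algebra of functions of $t + S_r(\om)$ and the labels on the levels $k \geq r$. These algebras decrease. Define the flow $\R \actson Z$ by translating $t$ in $L^\infty(Z) = \bigcap_r A_r$. It is ergodic by Kolmogorov's zero-one law. Note that $L^\infty(Z)$ consists of the functions that are invariant under the equivalence relation
\begin{equation}\label{eq.relation}
(t,\om) \sim (t + S_r(\om) - S_r(\om'), \om') \quad\text{whenever $\om$ and $\om'$ agree on all levels $k \geq r$.}
\end{equation}

{\bf The flow is infinitely divisible.} Fix $L \geq 1$. Replacing $t$ by $t + S_L(\om)$ identifies $Z$ with the flow defined by the same recipe from the forest $\bigsqcup_{k \geq L} T_k$. This forest consists of $L!$ isomorphic trees, which we divide into $L$ isomorphic subforests. Let $\Om'$ and $Z'$ be the label space and the ergodic flow of one subforest.

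The joint flow of $L$ copies of $Z'$ acts on the functions on $(\R \times \Om')^L$ that depend on $t_1,\ldots,t_L$ only through their sum and that are invariant under \eqref{eq.relation} in each of the $L$ variables. These are exactly the functions on $\R \times (\Om')^L$ that are invariant under \eqref{eq.relation} for the whole forest. So this joint flow is $Z$.

{\bf The flow is not approximately transitive.} For $i \in \{0,1\}$, consider the probability measure $\xi_i = u \times \mathbb{P}(\,\cdot \mid \om_o = i)$ on $\R \times \Om$. Assume that $Z$ is approximately transitive. We then find probability measures $\zeta \in L^1(\R \times \Om)$ and $\lambda_0,\lambda_1 \in L^1(\R)$ such that the restrictions of $\xi_i - \lambda_i * \zeta$ to $L^\infty(Z)$ have norm less than $\eps$. By \eqref{eq.decreasing}, the same holds for their restrictions to $A_r$, for some $r \geq 2$. Consider the map
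$$\pi : \R \times \Om \to \R \times Q_r^{T_r} : \pi(t,\om) = (t + S_r(\om), \om|_{T_r}) \; ,$$
which is equivariant for the translation of the first variable. The images $p_i = \pi_*(\xi_i)$ and $q = \pi_*(\zeta)$ satisfy
\begin{equation}\label{eq.AT}
\|p_i - \lambda_i * q\| < \eps \quad\text{for $i \in \{0,1\}$.}
\end{equation}

Put $B_i = \pi([0,1) \times \{\om \mid \om_o = i\})$, so that $p_i(B_i) = 1$. By Lemma \ref{lem.lacunary}, a point $x = \pi(s,\om)$ with $s \in [0,1)$ determines, for $k < r$ and $e \in E_k$, the number $n_e(x)$ of vertices with pattern $e$. It also determines the set $\mathcal{L}_k(x) = \{\om_v \mid v \in T_k\}$ for every $k \leq r$. Indeed, for $k < r$, this set can be read from the numbers $(n_e(x))_{e \in E_k}$, and for $k = r$ from the second coordinate of $x$.

By \eqref{eq.AT}, some translate of $q$ gives measure more than $1-\eps$ to $B_0$. Translating $q$ in one direction and the $\lambda_i$ in the other, we may assume that $q(B_0) > 1 - \eps$. Put $C_t = \{x \in B_0 \mid t \cdot x \in B_1\}$. By \eqref{eq.AT}, we have $\int q(C_t) \, d\lambda_1(t) > 1 - 2\eps$. Call $t$ \emph{good} if $q(C_t) \geq 1/2$. The other $t$ have $\lambda_1$-measure less than $4\eps$. Therefore,
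\begin{equation}\label{eq.good}
\int_{t \text{ good}} q(C_t) \, d\lambda_1(t) > 1 - 4\eps \; .
\end{equation}

For $k < r$, call a pattern $e \in E_k$ \emph{frozen} if $q(\{x \in B_0 \mid n_e(x) \geq 1\}) \geq 1/2$. Since $\sum_{e \in E_k} n_e(x) = k!$, at most $2 \cdot k!$ patterns in $E_k$ are frozen. Let $U_{k+1} \subset Q_{k+1}$ be the set of labels of the first child in these frozen patterns, so that $|U_{k+1}| \leq 2 \cdot k!$. Put
$$B' = \{x \in B_1 \mid \mathcal{L}_k(x) \cap U_k \neq \emptyset \;\text{ for some } 2 \leq k \leq r\} \; .$$
Under $\xi_1$, each label on a level $k \geq 2$ is uniformly distributed. So,
$$p_1(B') \leq \sum_{k=2}^r k! \, \frac{|U_k|}{|Q_k|} \leq \eps \; .$$

We claim that $t \cdot C_t \subset B'$ for every good $t$. By Lemma \ref{lem.lacunary}, the vector $d = n(t \cdot x) - n(x)$ is the same for all $x \in C_t$. It is nonzero, because $x$ and $t \cdot x$ have different patterns at the root. Let $k < r$ be the largest level such that $d$ does not vanish on $E_k$. Since $\sum_{e \in E_k} d_e = 0$, there is an $e \in E_k$ with $d_e < 0$. Then $n_e(x) \geq 1$ for all $x \in C_t$. Hence $e$ is frozen, and the label of its first child belongs to $U_{k+1} \cap \mathcal{L}_{k+1}(x)$ for all $x \in C_t$.

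Finally, $\mathcal{L}_{k+1}(t \cdot x) = \mathcal{L}_{k+1}(x)$. If $k+1 < r$, this follows from the maximality of $k$. If $k+1 = r$, it holds because $t$ does not move the second coordinate. So $t \cdot x \in B'$ and the claim is proven.

The claim and \eqref{eq.good} give $(\lambda_1 * q)(B') > 1 - 4\eps$. On the other hand, \eqref{eq.AT} gives $(\lambda_1 * q)(B') < 2\eps$. Since $\eps = 1/10$, this is absurd. So the flow is not approximately transitive. In particular, it is properly ergodic.
\end{proof}

\begin{remark}
Two natural questions are not answered here. First, we do not know whether a properly ergodic Poisson flow can preserve an infinite $\sigma$-finite measure in its measure class. The proof of Theorem \ref{thm.A} needs both a set and its complement to have finite measure. Second, we do not know whether every infinitely divisible ergodic pmp flow is almost periodic. By Theorem \ref{thm.A}, this amounts to asking whether infinite divisibility characterizes the Poisson flows among the ergodic pmp flows. By Theorem \ref{thm.D}, it does not do so among all ergodic flows.
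\end{remark}

\end{document}
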